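\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Two-dimensional Poiseuille flow]{Nonlinear Stability of Two-Dimensional Poiseuille Flow via a Reflected Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Zhang's theorem that the Poiseuille flow $(y^2,0)$ on $\T\times\R$ is stable, with enhanced dissipation and inviscid damping, under vorticity perturbations of size $c\nu^{5/8}$ in $H^1_xL^2_y$. We correct the enstrophy by an explicit integral operator, whose commutator with the linearized Euler operator is shown to be positive by integration by parts. Because the kernel decays exponentially away from the diagonal, the same energy inequality absorbs the transport by the mean flow. No functional calculus or change of coordinates is needed, and one bilinear estimate closes the argument. The proof also removes the assumption that the initial mean velocity is small in $H^6$.
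\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the incompressible Navier--Stokes equations on $\Omega=\T\times\R$, where $\T=\R/2\pi\Z$, with viscosity $0<\nu\le1$:
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla P-\nu\Delta v=0,\qquad \nabla\cdot v=0 .
\end{equation}
The Poiseuille flow $v_s=(y^2,0)$, $P_s=2\nu x$, is a steady state. Write $v=v_s+u$, with $P-P_s$ periodic in $x$. Let $\omega=\nabla^\perp\cdot u$, where $\nabla^\perp=(-\partial_y,\partial_x)$, and let $P_0$ denote the average in $x$. The perturbation then solves
\begin{equation}\label{vort}
\begin{cases}
\partial_t\omega+y^2\partial_x\omega-2\partial_x\psi-\nu\Delta\omega=-\nabla\cdot(u\omega),\\[1mm]
(\partial_t-\nu\partial_y^2)P_0u_1=P_0(u_2\omega),\\[1mm]
u=\nabla^\perp\psi,\qquad \omega=\Delta\psi,\qquad u|_{t=0}=u_\ini .
\end{cases}
\end{equation}
The second line is the $x$-average of the first, integrated once in $y$.

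The \emph{transition threshold} problem asks for the smallest $\gamma$ such that perturbations of size $c\nu^\gamma$, in a given norm, remain small and decay as in the linearized problem; see \cite{BGM}. It is best understood for the Couette flow, where one can take
\begin{itemize}
\item $\gamma=0$ for Gevrey data on $\T\times\R$ \cite{BMV};
\item $\gamma=1/2$ \cite{BVW}, and with more regularity $\gamma=1/3$ \cite{MZ}, for Sobolev data on $\T\times\R$;
\item $\gamma=1/2$ for Sobolev data in a channel with no-slip walls \cite{CLWZ}.
\end{itemize}

For the Poiseuille flow in a channel with Navier-slip walls, Ding and Lin \cite{DL} obtained $\gamma=2/3$. Recently X.~Chen \cite{Chen} reached $5/8$, and Li, Luo and Yang \cite{LLY} reached $1/3$. These theorems rest on resolvent estimates and assume several derivatives of the initial vorticity in $y$.

On $\T\times\R$, Coti Zelati, Elgindi and Widmayer \cite{CEW} obtained $\gamma=3/4+$ by hypocoercivity. Del Zotto \cite{DZ} lowered this to $2/3+$, and Liang, Zhai and Zhai \cite{LZZ} reached $2/3$ in a weighted space. N.~Zhang \cite{Zhang} then proved stability with $\gamma=5/8$ for vorticity in $H^1_xL^2_y$. That proof has two main parts. The first is a commutator estimate for $\arctan(A/4)$, where $A$ is the generator of dilations. The second adds the heat evolution of the initial mean velocity to the background shear, and restores the quadratic profile by a time-dependent change of coordinates.

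In this paper we replace both parts by a calculation with a single elementary kernel.

\medskip
\noindent{\bf Notations.}
\begin{enumerate}
\item[1.] We write $f=\sum_{k\in\Z}f_k(y)\e^{ikx}$, $\nabla_k=(ik,\partial_y)$ and $\Lambda_k=k^2-\partial_y^2$. A prime denotes $\partial_y$, and $\R_+=(0,\infty)$.
\item[2.] The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\langle f,g\rangle=\int f\bar g$. For $k\ne0$ we set $\|f\|_{H_k^{\pm1}}=\|\Lambda_k^{\pm1/2}f\|$.
\item[3.] $L^pY$ stands for $L^p(0,T;Y)$, where $Y$ is a space of functions of $y$.
\item[4.] The constants $C$, and those implied by $\lesssim$, do not depend on $\nu$, $k$ or $T$ unless a subscript says so.
\end{enumerate}

We prove the following form of \cite[Theorem 1.1]{Zhang}.

\begin{theorem}\label{thm}
There are absolute constants $c_*,\delta,C>0$ with the following property. Let $0<\nu\le1$, and let $u_\ini\in H^1(\Omega)$ be divergence free with
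\begin{equation}\label{small}
\varepsilon_*:=\|\omega_\ini\|_{H^1_xL^2_y}\le c_*\nu^{5/8}.
\end{equation}
Then \eqref{vort} has a unique global solution $u\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$, and
\begin{equation}\label{main}
\sum_{k\in\Z}E_k\le C\varepsilon_* .
\end{equation}
Here the time norms are taken over $(0,\infty)$, $E_0=\|\omega_0\|_{L^\infty L^2}$, and for $k\neq0$
\begin{equation}\label{Ek}
\begin{aligned}
E_k={}&\|\e^{\delta\nu^{1/2}t}\omega_k\|_{L^\infty L^2}
+\nu^{1/2}\|\e^{\delta\nu^{1/2}t}\nabla_k\omega_k\|_{L^2L^2}\\
&+(\nu|k|)^{1/4}\|\e^{\delta\nu^{1/2}t}\omega_k\|_{L^2L^2}
+|k|^{1/2}\|\e^{\delta\nu^{1/2}t}u_k\|_{L^2L^2}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Zhang}, \eqref{main} is proved under the further assumption $\|P_0u_{1,\ini}\|_{H^6}\le c_*$. Given \eqref{small}, our condition $u_\ini\in H^1$ says only that $P_0u_{1,\ini}\in L^2$, and the size of this norm plays no role.
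\end{remark}

\begin{remark}
As in \cite{Zhang}, the hypothesis \eqref{small} is used only to bound $\sum_k\|\omega_{\ini,k}\|$. Hence $H^1_x$ may be replaced by $H^s_x$ for any $s>1/2$, with constants depending on $s$.
\end{remark}

\section{Outline of the proof}

\subsection{Decomposition into modes}

Let $b=P_0u_1$. The mean velocity is $(b,0)$, and $\omega_0=-b'$. We keep the transport by $b$ on the left-hand side and regard the rest of the nonlinearity as a force. With
\[
\mathcal H_k=y^2+2\Lambda_k^{-1},\qquad F_k=(F_{k,1},F_{k,2})=\sum_{l\ne0}u_l\,\omega_{k-l},
\]
the system \eqref{vort} becomes
\begin{equation}\label{modes}
\begin{cases}
\partial_t\omega_k+\nu\Lambda_k\omega_k+ik(\mathcal H_k+b)\omega_k=-\nabla_k\cdot F_k,& k\neq0,\\[1mm]
\partial_tb-\nu b''=F_{0,2}.
\end{cases}
\end{equation}
For $k\ne0$, Plancherel's theorem gives
\begin{equation}\label{BS}
\|u_k\|=\|\omega_k\|_{H_k^{-1}},\qquad \|u_k'\|\le\|\omega_k\|,\qquad
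\|\nabla_k\cdot F\|_{H_k^{-1}}\le\|F\| .
\end{equation}

\subsection{Key ideas}

The operator $\mathcal H_k+b$ is symmetric, so it drops out of the $L^2$ estimate for $\omega_k$. Following \cite{Zhang}, we correct the $L^2$ norm by a bounded operator whose commutator with $\mathcal H_k$ controls $\|u_k\|^2$, and then obtain enhanced dissipation by interpolating with the viscous term. Positive commutators were applied to shear flows earlier in \cite{GNRS}, and bounded functions of the dilation generator were used for Schr\"odinger operators in \cite{Soffer}. The favorable sign of the curvature term of the Poiseuille flow was already exploited in \cite{CEW}.

Our contribution is the choice of the operator. Its kernel vanishes for $yz<0$, and for $yz>0$ it is
\begin{equation}\label{kernel}
m_k(y,z)=\sgn(|y|-|z|)\left(\frac{\e^{-|k||y-z|}}{|y-z|}-\frac{\e^{-|k||y+z|}}{|y+z|}\right).
\end{equation}
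The first term comes from the theory of monotone flows. On each half-line it is a multiple of the kernel of the Fourier multiplier $\arctan(\eta/k)$, which underlies the energy methods of \cite{Zillinger,BVW}. Bedrossian, He, Iyer and Wang \cite{BHIW} used a singular integral of this type in physical space, near the Couette flow in a channel. The second term is an image of the first across the critical line $y=0$. Three features of \eqref{kernel} make the proof short.

\begin{itemize}
\item The kernel $(y^2-z^2)m_k$ of the commutator with $y^2$ is a sum of two elementary positive definite kernels. It controls the stream function up to its value at $y=0$.
\item Away from the diagonal and the axes, $m_k$ solves the wave equation $\partial_y^2m_k=\partial_z^2m_k$. The commutator with $\Lambda_k$, and hence with $\Lambda_k^{-1}$, therefore reduces to one-dimensional integrals. These supply the missing value at $y=0$.
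\item The kernel is localized to $|y-z|\lesssim|k|^{-1}$. Its commutator with $b$ thus has norm $O(|k|^{-1/2}\|b'\|)$, which enhanced dissipation absorbs whenever $\|b'\|\ll\nu^{1/2}$.
\end{itemize}

Since $\|b'\|=\|\omega_0\|$ is of order at most $\nu^{5/8}$, the last point disposes of the mean flow. It remains to sum the space-time norms over $k$, as in \cite{CLWZ,Zhang}.

\section{Linear inviscid damping for Poiseuille flow: the multiplier}

We use two classical inequalities, due to Hilbert and to Hardy \cite[Theorems 316 and 327]{HLP}. With norms in $L^2(\R_+)$, they state that
\[
\Big\|\int_0^\infty\frac{f(z)}{y+z}\dd z\Big\|\le\pi\|f\|,\qquad
\Big\|\frac1y\int_0^yf(z)\dd z\Big\|\le2\|f\| .
\]
We first take $k=1$, and rescale at the end of the section.

\subsection{Construction of the bounded multiplier}

For $f\in L^2(\R_+)$ and $y>0$, let
\[
Jf(y)={\rm p.v.}\!\int_0^\infty\frac{\e^{-|y-z|}}{y-z}f(z)\dd z,\qquad
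Rf(y)=\int_0^\infty\sgn(y-z)\frac{\e^{-(y+z)}}{y+z}f(z)\dd z .
\]
Convolution with $j(r)={\rm p.v.}\,\e^{-|r|}/r$ has the symbol $-2i\arctan\eta$, so $\|J\|\le\pi$. Hilbert's inequality gives $\|R\|\le\pi$. Both kernels are real and antisymmetric, so $J$ and $R$ are skew-adjoint on $L^2(\R_+)$.

Set $S=J-R$. We let $S$ act on $L^2(\R)$ separately on the two half-lines, so that it commutes with the reflection $y\mapsto-y$. Then $S$ is bounded and skew-adjoint on $L^2(\R)$, and its kernel is $m_1$. By antisymmetry,
\begin{equation}\label{comm}
2\re\langle Sf,qf\rangle=\iint\big(q(y)-q(z)\big)m_1(y,z)f(z)\overline{f(y)}\dd z\dd y
\end{equation}
whenever $q$ is real and locally H\"older continuous and $f\in L^2$ has compact support. (This is clear for $f\in C_c^\infty(\R\setminus\{0\})$, and extends by density.)

We also need the function
\begin{equation}\label{h}
h(y)=\frac{\e^{-y}-\e^{-2y}}{y}=\int_1^2\e^{-\mu y}\dd\mu,\qquad 0<h(y)<\e^{-y}\quad(y>0).
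\end{equation}

\begin{lemma}\label{lemH1}
The operator $S$ is bounded on $H^1(\R)$. For $f\in H^1(\R)$ we have, on $\R_+$,
\begin{equation}\label{der}
(Sf)'=(J+R)f'-\frac{2\e^{-2y}}{y}\big(f-f(0)\big)+2hf(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(r)=\e^{-r}/r$, and first take $f\in C_c^\infty([0,\infty))$. The extension of $f$ by zero jumps by $f(0)$ at the origin. Differentiating its convolution with $j$ gives, for $y>0$,
\[
(Jf)'=Jf'+\rho(y)f(0).
\]
The substitution $r=y+z$ gives
\[
Rf(y)=\int_y^{2y}\rho(r)f(r-y)\dd r-\int_{2y}^\infty\rho(r)f(r-y)\dd r,
\]
and hence
\[
(Rf)'=-Rf'+4\rho(2y)f(y)-\rho(y)f(0).
\]
Subtracting, we obtain \eqref{der}. By Hardy's inequality and $|f(0)|\le\|f\|_{H^1(\R_+)}$, the right-hand side of \eqref{der} is bounded in $L^2(\R_+)$ by $C\|f\|_{H^1(\R_+)}$. By density, $S$ is bounded on $H^1(\R_+)$ and \eqref{der} holds on that space.

It remains to check that $Sf$ has no jump at $0$ when $f\in H^1(\R)$. If $g\in C_c^\infty(\R_+)$, then $m_1(y,\cdot)\to0$ uniformly on the support of $g$ as $y\to0$, so $Sg(0+)=0$. Thus $S$ preserves $H_0^1(\R_+)$. Taking $g(y)=f(y)-f(-y)$ gives $Sf(0+)=Sf(0-)$.
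\end{proof}

\subsection{The commutator estimate}

\begin{lemma}\label{lempos}
There is $c_0>0$ such that, for every compactly supported $f\in L^2(\R)$,
\[
2\re\langle Sf,\mathcal H_1f\rangle\ge c_0\|f\|_{H_1^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi=\Lambda_1^{-1}f$ and $a=\varphi(0)$. Then $\varphi\in H^2(\R)$, both $\varphi$ and $\varphi'$ decay exponentially, and $\|f\|_{H_1^{-1}}=\|\varphi\|_{H^1}$. Since $S$ is skew-adjoint and $S\varphi\in H^1(\R)$,
\[
\re\langle Sf,\varphi\rangle=-\re\langle\varphi-\varphi'',S\varphi\rangle=-\re\langle\varphi',(S\varphi)'\rangle .
\]
Therefore
\[
2\re\langle Sf,\mathcal H_1f\rangle=2\re\langle Sf,y^2f\rangle-4\re\langle(S\varphi)',\varphi'\rangle .
\]
Let $I_1$ and $I_2$ be the contributions of $\{y>0\}$ to the two terms on the right. By reflection, it suffices to prove that $I_1+I_2\ge c_0\|\varphi\|_{H^1(\R_+)}^2$. From now on all variables range over $\R_+$.

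Put $p=\varphi-a\e^{-y}$. Then $p-p''=f$ and $p(0)=0$, so
\[
p(y)=\int G(y,z)f(z)\dd z,\qquad G(y,z)=\tfrac12\big(\e^{-|y-z|}-\e^{-(y+z)}\big).
\]

\emph{The transport term.} By \eqref{comm}, $I_1$ is the quadratic form of the kernel
\begin{align*}
(y^2-z^2)m_1(y,z)&=(y+z)\e^{-|y-z|}-|y-z|\e^{-(y+z)}\\
&=2(y+z)G(y,z)+2\min\{y,z\}\,\e^{-y}\e^{-z}.
\end{align*}
Writing $\min\{y,z\}=\int\mathbf 1_{r<y}\mathbf 1_{r<z}\dd r$, we get
\[
I_1=4\re\int yp\bar f\dd y+2\int\Big|\int_y^\infty\e^{-z}f(z)\dd z\Big|^2\dd y .
\]
Insert $f=p-p''$. The inner integral equals $\e^{-y}(p+p')$. Integrating by parts in both terms and using $p(0)=0$, we find
\begin{equation}\label{I1}
\begin{aligned}
I_1&=4\int y\big(|p|^2+|p'|^2\big)\dd y+2\int\e^{-2y}\big(3|p|^2+|p'|^2\big)\dd y\\
&\ge2\int\big(|p|^2+|p'|^2\big)\dd y,
\end{aligned}
\end{equation}
because $2y+\e^{-2y}\ge1$.

\emph{The curvature term.} We apply \eqref{der} to $\varphi$. The skew-adjoint operator $J+R$ contributes nothing, so
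\[
I_2=4\int\frac{\e^{-2y}}{y}\big(|\varphi-a|^2\big)'\dd y-8\re\int ha\,\overline{\varphi'}\dd y .
\]
An integration by parts shows that the first integral is nonnegative, since $\e^{-2y}/y$ decreases and $|\varphi-a|^2=O(y^2)$ at the origin. As $\varphi'=p'-a\e^{-y}$, it follows that
\begin{equation}\label{I2}
I_2\ge\int\Big(8h\e^{-y}|a|^2-8h\re\big(a\overline{p'}\big)\Big)\dd y .
\end{equation}

Now add \eqref{I1} and \eqref{I2}, and complete the square:
\[
I_1+I_2\ge2\int|p|^2\dd y+2\int|p'-2ha|^2\dd y+8|a|^2\int h(\e^{-y}-h)\dd y .
\]
By \eqref{h}, the last integral is a positive constant and $h\in L^2(\R_+)$. The right-hand side therefore controls $|a|^2$, then $\|p\|^2_{H^1(\R_+)}$, and hence $\|\varphi\|_{H^1(\R_+)}^2$.
\end{proof}

\begin{proposition}\label{propS}
There is $C_0\ge1$ such that, for every $k\ne0$, the skew-adjoint operator $S_k$ with kernel \eqref{kernel} has norm at most $C_0$ on $L^2$ and on $H_k^1$. For compactly supported $f\in L^2(\R)$ and real $b\in H^1(\R)$,
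\begin{align}
2\re\langle S_kf,\mathcal H_kf\rangle&\ge c_0\|f\|_{H_k^{-1}}^2,\label{pos}\\
|2\re\langle S_kf,bf\rangle|&\le4|k|^{-1/2}\|b'\|\,\|f\|^2.\label{shear}
\end{align}
\end{proposition}

\begin{proof}
The unitary map $Df(y)=|k|^{1/2}f(|k|y)$ satisfies
\[
D^{-1}S_kD=S,\qquad D^{-1}\Lambda_kD=k^2\Lambda_1,\qquad D^{-1}\mathcal H_kD=k^{-2}\mathcal H_1 .
\]
So the norm bounds and \eqref{pos} follow from the case $k=1$. Next, we have $|b(y)-b(z)|\le\|b'\|\,|y-z|^{1/2}$ and $|m_k(y,z)|\le\e^{-|k||y-z|}/|y-z|$. By the rescaled identity \eqref{comm} and Young's inequality, the left-hand side of \eqref{shear} is at most
\[
\|b'\|\,\|f\|^2\int_\R|r|^{-1/2}\e^{-|k||r|}\dd r=2\sqrt\pi\,|k|^{-1/2}\|b'\|\,\|f\|^2 .\qedhere
\]
\end{proof}

\section{Linear estimates for the time-dependent shear flow $y^2+b(t,y)$}

For $k\ne0$ and $0<T<\infty$, consider the problem
\begin{equation}\label{lin}
\partial_tf+\nu\Lambda_kf+ik(\mathcal H_k+b)f=g\quad\text{on }(0,T)\times\R,\qquad f|_{t=0}=f_\ini .
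\end{equation}
We fix
\[
\alpha=\frac1{2C_0},\qquad \delta=\frac15\min\{1,\alpha c_0\},\qquad w(t)=\e^{\delta\nu^{1/2}t},
\]
and write
\[
E_k[f]=\|wf\|_{L^\infty L^2}+\nu^{1/2}\|wf\|_{L^2H_k^1}+(\nu|k|)^{1/4}\|wf\|_{L^2L^2}+|k|^{1/2}\|wf\|_{L^2H_k^{-1}} .
\]
By \eqref{BS}, $E_k[\omega_k]$ is the quantity \eqref{Ek} on the interval $(0,T)$.

\begin{proposition}\label{proplin}
Let $b\in L^\infty H^1$ be real with $\|b'\|_{L^\infty L^2}\le\delta\nu^{1/2}$. Let $f_\ini\in L^2$ and $g\in L^2H_k^{-1}$. Then every solution $f\in L^\infty L^2\cap L^2H^1$ of \eqref{lin} belongs to $C([0,T];L^2)$ and satisfies
\begin{equation}\label{linest}
E_k[f]\lesssim\|f_\ini\|+\nu^{-1/2}\|wg\|_{L^2H_k^{-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $f$ vanishes for large $|y|$, uniformly in $t$. Then $\partial_tf\in L^2H^{-1}$. Set
\[
M=1+i\alpha\sgn(k)S_k,\qquad \mathcal E=\langle f,Mf\rangle,\qquad
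\mathcal D=\nu\|f\|_{H_k^1}^2+|k|\,\|f\|_{H_k^{-1}}^2 .
\]
The operator $M$ is self-adjoint on $L^2$, and $M-1$ has norm at most $1/2$ on $L^2$ and on $H_k^1$. Also $\|f\|^2\le\|f\|_{H_k^1}\|f\|_{H_k^{-1}}$. Thus
\begin{equation}\label{equiv}
\tfrac12\|f\|^2\le\mathcal E\le\tfrac32\|f\|^2,\qquad 2(\nu|k|)^{1/2}\|f\|^2\le\mathcal D .
\end{equation}
The function $\mathcal E$ is absolutely continuous, with derivative $2\re\langle\partial_tf,Mf\rangle$. Since $\langle(\mathcal H_k+b)f,f\rangle$ is real, \eqref{lin} gives
\[
\frac{\mathrm d\mathcal E}{\mathrm dt}+2\nu\re\langle\Lambda_kf,Mf\rangle+2\alpha|k|\re\langle(\mathcal H_k+b)f,S_kf\rangle=2\re\langle g,Mf\rangle .
\]
The second term is at least $\nu\|f\|_{H_k^1}^2$. Using \eqref{pos}, \eqref{shear} and $\alpha\le1/2$, we obtain
\[
\frac{\mathrm d\mathcal E}{\mathrm dt}+5\delta\mathcal D\le2|k|^{1/2}\|b'\|\,\|f\|^2+3\|g\|_{H_k^{-1}}\|f\|_{H_k^1}.
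\]
By \eqref{equiv} and the hypothesis on $b$, the first term on the right is at most $\delta\mathcal D$. The second is at most $\delta\mathcal D+C\nu^{-1}\|g\|_{H_k^{-1}}^2$. Moreover $\nu^{1/2}\mathcal E\le\mathcal D$, again by \eqref{equiv}. Hence
\[
\frac{\mathrm d\mathcal E}{\mathrm dt}+2\delta\nu^{1/2}\mathcal E+\delta\mathcal D\le C\nu^{-1}\|g\|_{H_k^{-1}}^2 .
\]
Multiplying by $w^2$, integrating in time and using \eqref{equiv}, we get \eqref{linest}.

In general, let $\chi_n(y)=\chi(y/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\chi_nf$ solves \eqref{lin} with datum $\chi_nf_\ini$ and force
\[
g_n=\chi_ng+[\nu\Lambda_k+2ik\Lambda_k^{-1},\chi_n]f .
\]
Multiplication by $\chi_n$ converges strongly to the identity on $H^{1}$ and on $H^{-1}$, so $g_n\to g$ in $L^2H_k^{-1}$. Applied to $\chi_nf-\chi_mf$, the estimate just proved shows that $\chi_nf\to f$ in $C([0,T];L^2)$. Applied to $\chi_nf$, it gives \eqref{linest} in the limit.
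\end{proof}

\section{Nonlinear stability}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $E_k(T)$ be the quantity $E_k$ with time norms over $(0,T)$. Put
\[
X(T)=\sum_{k\in\Z}E_k(T),\qquad \varepsilon=\sum_{k\in\Z}\|\omega_{\ini,k}\| .
\]
By the Cauchy--Schwarz inequality, $\varepsilon\lesssim\varepsilon_*$.

\emph{Step 1: local theory.} This step is routine; we include it because the coefficient $y^2$ is unbounded. Problem \eqref{lin} with $b=0$ has a solution in $L^\infty L^2\cap L^2H^1$. To see this, replace $y^2$ by $\min\{y^2,n\}$, note that the usual $L^2$ energy estimate is uniform in $n$, and take a weak limit. By Proposition \ref{proplin}, this solution is unique, is continuous in $L^2$, and obeys \eqref{linest}.

Now move $ikb\omega_k$ to the right-hand side of \eqref{modes}, so that the force becomes $-\nabla_k\cdot(u\omega)_k$. In terms of the norm $N=\|b\|_{L^\infty L^2}+\sum_k\|\omega_k\|_{L^\infty L^2}$, we have the bilinear bound
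\[
\sum_k\|(u\omega)_k\|_{L^2L^2}\le T^{1/2}\sum_l\|u_l\|_{L^\infty L^\infty}\sum_m\|\omega_m\|_{L^\infty L^2}\lesssim T^{1/2}N^2 .
\]
Combine it with \eqref{linest} and the energy estimate for the heat equation. The contraction principle then gives a solution, with the regularity stated in the theorem, on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $N\to\infty$ as $T\to T^*$. The same estimates show that $X(T)<\infty$ for $T<T^*$. By dominated convergence, $X$ is continuous and $X(0+)=\varepsilon$.

For two solutions $u,\tilde u$ in the class of the theorem, the same linear estimates, squared and summed over $k$, give
\[
\|(u-\tilde u)(t)\|_{H^1}^2\le C_{\nu,T}\int_0^t\big(\|u\|_{H^2}^2+\|\tilde u\|_{H^2}^2\big)\|u-\tilde u\|_{H^1}^2\dd s .
\]
Uniqueness follows from Gr\"onwall's inequality. In particular $u=0$ if $\varepsilon=0$, so we may assume $\varepsilon>0$.

\emph{Step 2: the bilinear estimate.} For $l\ne0$, \eqref{BS} gives $\|u_l\|_{L^\infty}^2\le\|u_l\|\,\|u_l'\|\le\|u_l\|\,\|\omega_l\|$. Hence
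\[
\|wu_l\|_{L^2L^\infty}^2\le\|wu_l\|_{L^2L^2}\|w\omega_l\|_{L^2L^2}\le\nu^{-1/4}E_l(T)^2 .
\]
Since $\|\omega_m\|_{L^\infty L^2}\le E_m(T)$ for all $m\in\Z$, including $m=0$, we conclude that
\begin{equation}\label{bil}
\sum_{k\in\Z}\|wF_k\|_{L^2L^2}\le\sum_{l\ne0}\|wu_l\|_{L^2L^\infty}\sum_{m\in\Z}\|\omega_m\|_{L^\infty L^2}\le\nu^{-1/8}X(T)^2 .
\end{equation}

\emph{Step 3: the bootstrap.} Suppose that $T<T^*$ and $X(T)\le\delta\nu^{1/2}$. Then $\|b'\|_{L^\infty L^2}=E_0(T)\le\delta\nu^{1/2}$, so Proposition \ref{proplin} applies to \eqref{modes}. With \eqref{BS}, it gives
\[
E_k(T)\lesssim\|\omega_{\ini,k}\|+\nu^{-1/2}\|wF_k\|_{L^2L^2}\qquad(k\ne0).
\]
The same bound holds for $k=0$, by the energy estimate for $\partial_t\omega_0-\nu\omega_0''=-F_{0,2}'$. Summing over $k$ and using \eqref{bil}, we obtain
\begin{equation}\label{boot}
X(T)\le C_1\big(\varepsilon+\nu^{-5/8}X(T)^2\big)
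\end{equation}
with an absolute constant $C_1\ge1$.

Choose $c_*$ so small that \eqref{small} implies $4C_1\varepsilon\le\delta\nu^{1/2}$ and $16C_1^2\varepsilon\le\nu^{5/8}$. This is possible because $\nu\le1$. If $X(T)\le4C_1\varepsilon$, then \eqref{boot} holds and gives $X(T)\le2C_1\varepsilon$. By continuity, $X(T)\le2C_1\varepsilon$ for all $T<T^*$.

Finally, $\|b\|_{L^\infty L^2}\le\|b(0)\|+T^{1/2}\|F_0\|_{L^2L^2}$. By \eqref{bil}, $N$ therefore stays bounded on bounded time intervals, and so $T^*=\infty$. Letting $T\to\infty$ gives $\sum_kE_k\le2C_1\varepsilon\lesssim\varepsilon_*$.
\end{proof}

\end{document}
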